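\documentclass[prd,nofootinbib,aps,floatfix,amssymb,secnumarabic,twocolumn]{revtex4-1}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A diffusion bound on the relic density of heavy hyperbaryons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyperbaryons made of heavy hyperquarks (HQs) in a confining SU($N$) sector
can be the dark matter without any global asymmetry. The first-order
confinement transition traps the HQs in pockets of plasma, and the net HQ
number of a pocket sets a floor on the abundance that survives. This net
number has so far been taken to be the square root of the number of trapped
particles. We show that it can be a hundred times larger, because diffusion is
too slow to erase fluctuations that were generated before freezeout. We derive
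a lower bound on the number of hyperbaryons produced, valid for any
annihilation cross section, in which the dynamics of the transition enters
only through the mean square distance that a HQ travels. For $N=3$, standard
estimates of the pocket size and no entropy injection, the upper limit on the
hyperbaryon mass that follows from the floor drops from $10$ to $1.3$\,PeV if
the HQ mass is $100\,T_c$, and from $63$ to $28$\,PeV if it is $10^4\,T_c$.
The confinement temperature $T_c$ must lie below about $4$\,TeV.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

A new SU($N$) hypercolor interaction with vectorlike hyperquarks (HQs) can
conserve hyperbaryon (HB) number by accident, making the lightest HB a dark
matter candidate. Cline, Huang and Moore \cite{CHM} computed its abundance in
the absence of an asymmetry. They let a fixed fraction of the HQs turn into
HBs at confinement, and identified the first-order phase transition as a
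complication. The treatment of heavy HQs was developed further in
ref.\ \cite{Mitridate}.

The transition turns out to be decisive when the HQ mass $m$ is far above the
critical temperature $T_c$. Building on ref.\ \cite{Witten}, Asadi
{\it et al.}\ \cite{AAD,squeeze} showed that the HQs are swept into shrinking
pockets of the deconfined phase, where nearly all of them annihilate. What
cannot annihilate is the excess of HQs over anti-HQs in each pocket. They took
this excess to be the square root of the number of particles in the pocket,
and obtained the observed density for masses of $1$--$100$\,PeV.
Ref.\ \cite{GKL} added HB formation at the pocket walls, which can dominate if
the walls are fast. The Poisson floor is common to these calculations, and is
still the one quoted in recent work \cite{DL1,DL2}.

In this work we show that the trapped charge is not Poisson distributed.
Shortly before freezeout the HQs were some $10^8$ times more numerous than at
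$T_c$, and their random motion built up correspondingly large fluctuations of
the net charge. Annihilation leaves these untouched. Only diffusion can remove
them, and the diffusion length at $T_c$ is merely comparable to the size of a
pocket.

The underlying ideas are known in other settings. That fluctuations of a
conserved charge limit annihilation was found by Ovchinnikov and Zeldovich
\cite{OZ} and Toussaint and Wilczek \cite{TW}, and proved for lattice models
by Bramson and Lebowitz \cite{BL}. That such fluctuations remember an earlier
epoch is the basis of a proposed signal of deconfinement in heavy ion
collisions \cite{AHM,JK,SS}. What is new here, to our knowledge, is their
effect on the HB abundance, and a bound on that abundance which does not
require a solution of the bubble dynamics.

We compute the fluctuations in section \ref{fluct} and compare them with the
Poisson estimate for a spherical pocket. In section \ref{general} we derive
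the general bound, eq.\ (\ref{main}). The resulting limits on $m$ and $T_c$
are given in section \ref{relic}, and conclusions in section \ref{concl}.

\section{Hyperquark number fluctuations}
\label{fluct}

We consider one Dirac HQ in the fundamental representation, neutral under the
standard model, with $N\ge3$ and $m\gtrsim100\,T_c$.\footnote{We say nothing
about $m\lesssim T_c$, which was also studied in ref.\ \cite{CHM}. In that case
the HQs are not trapped.} As in refs.\ \cite{AAD,squeeze}, some portal keeps
the two sectors at a common temperature and lets the glueballs and mesons decay
without significant entropy release. The universe is taken to be radiation
dominated from $T_0=m/3$ onward. Lengths and densities are comoving, with scale
factor $a=T_c/T$.

\subsection{Diffusion with pair annihilation}

Below $T_0$ the HQs form a dilute gas with screened color charges. On scales
larger than the mean free path they perform independent random walks, with a
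diffusion coefficient $D(T)$ that is the same for HQs and anti-HQs. In terms of
the variable
\be
 u=\int_{t_0}^{t}\frac{D\,dt'}{a^2}
\ee
their positions obey $dx_i=\sqrt2\,d\beta_i$, where the $\beta_i(u)$ are
independent standard Brownian motions. Pairs can be created and annihilated at
any rate. The range of these processes is microscopic, so we treat them as
pointlike. We write $q_i=\pm1$ for the HQ number of particle $i$, and $n(u)$
for the mean density of HQs plus anti-HQs.

Suppose that we want the weighted charge $\sum_iq_if(x_i)$ at a time $u=U$, for
some square-integrable $f$. Define
\be
 f_u=e^{(U-u)\nabla^2}f,\qquad M(u)=\sum_iq_i\,f_u(x_i(u)),
\label{Mdef}
\ee
so that $M(U)$ is the desired quantity. Creation or annihilation of a pair does
not change $M$, since the two terms cancel. Between such events It\^o's formula
applies, and the drift vanishes because $\partial_uf_u+\nabla^2f_u=0$. Hence
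\be
 dM=\sqrt2\sum_iq_i\,\nabla f_u(x_i)\cdot d\beta_i .
\label{dM}
\ee
The increments are uncorrelated with each other and with the initial state.
Therefore $\av{M(U)^2}=\av{M(0)^2}+v$, where
\be
 v=2\int_0^Udu\;n(u)\int d^3x\,|\nabla f_u|^2 .
\label{var}
\ee
The annihilation cross section enters only through $n(u)$. We will discard the
positive term $\av{M(0)^2}$, so that nothing need be assumed about the
fluctuations present at $T_0$.

In Fourier space, eq.\ (\ref{var}) says that the power spectrum of the net
charge density satisfies
\be
 S(k)\ge2k^2\int_0^Udu\;n(u)\,e^{-2k^2(U-u)} .
\label{Sk}
\ee
For $k\to\infty$ the right-hand side tends to $n(U)$, which is the Poisson
value. But for $k^2U\lesssim1$ the whole history contributes, through
\be
 W=\int du\;n(u),
\label{Wdef}
\ee
and this integral is dominated by the epoch before freezeout.

\subsection{Thermal history}

We write $H=hT^2/M_P$, with $h=\pi\sqrt{g_*/90}$ and
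$M_P=2.4\times10^{18}$\,GeV, and $D=\delta(T)/T$. Then with $x=m/T$,
\be
 du=\frac{M_P\,\delta}{h\,T_c^2\,m}\,dx .
\ee
The value of $u$ at the onset of the transition defines the diffusion length
$\ell$,
\be
 \ell^2=\frac{\delta_c\,M_P}{h\,T_c^3},\qquad
 \delta_c=T_c\int_{T_c}^{T_0}\frac{\delta(T)\,dT}{T^2}.
\label{ell}
\ee
Until freezeout at $x\approx20$ the density has its equilibrium value
$n=(2N/\pi^2)\,T_c^3\,x^2K_2(x)$. This gives
\be
 W=\frac{2N}{\pi^2}\,I\,\delta_m\frac{M_PT_c}{h\,m},\quad
 I=\int_3^\infty\! x^2K_2(x)\,dx=0.767,
\label{W}
\ee
where $\delta_m$ is the average of $\delta$ with weight $x^2K_2$. The region
$x>20$ contributes negligibly.

For numerical estimates we take $N=3$ and a constant $g_*=122.75$. The
diffusion coefficient is discussed in appendix \ref{appD}. It leads us to adopt
$\delta_c=4$, and $\delta_m=9,\,19,\,32$ for $m/T_c=10^2,\,10^3,\,10^4$.

\subsection{Spherical pockets}
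\label{sphere}

In refs.\ \cite{AAD,squeeze} a pocket inherits the particles that occupy a ball
of volume $V=4\pi R^3/3$ at the onset of the transition. Its radius is
estimated in ref.\ \cite{squeeze} as
\be
 R\,T_c=\max\left[10^{-6}\Big(\frac{M_P}{T_c}\Big)^{0.9},\
 \Big(\frac{M_P}{10^4\,T_c}\Big)^{2/3}\right].
\label{R}
\ee
To find the net charge $Q$ in the ball, we take $f$ to be its indicator
function and $U=\ell^2$. The integral in eq.\ (\ref{var}) is evaluated in
appendix \ref{appS}, with the result
\be
 \av{Q^2}\ge2W\ell\sqrt{32\pi}\left[b-1+(b+1)e^{-2b}\right],
\label{Qball}
\ee
where $b=R^2/4\ell^2$.

This should be compared with the Poisson value $\av{Q^2}=YsV$, where $s$ is the
entropy density and $Y$ is the frozen-out yield of HQs plus anti-HQs. From
eqs.\ (5,6) of ref.\ \cite{GKL}, with their $\zeta=0.25$ and freezeout at
$x=20$,
\be
 Y\approx8.3\times10^{-11}\,\frac{m}{\rm PeV}
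 \left(\frac{\ln(m/T_c)}{\ln100}\right)^2 .
\label{Y}
\ee
For example let $m=1$\,PeV and $T_c=10$\,TeV. Then $W=2.7\times10^{12}\,T_c$,
$\ell=1.6\times10^7/T_c$ and $R=8.8\times10^6/T_c$. The ball contains
$1.3\times10^{13}$ particles, and we find
\be
 Q_{\rm rms}\ge4.6\times10^8,\qquad
 Q_{\rm rms}^{\rm Poisson}=3.5\times10^6 .
\label{bench}
\ee
The two differ by a factor of $130$, within the same model of the transition.

The dependence on $R$ is also different. For $R\ll\ell$, eq.\ (\ref{Qball})
becomes
\be
 \frac{\av{Q^2}}{V^2}\ge\frac{3W}{2\ell^2}\,(8\pi\ell^2)^{-3/2},
\label{plateau}
\ee
which does not involve the pocket size, the main uncertainty of
ref.\ \cite{AAD}. In our example the Poisson contribution would take over only
if $R$ were about $25$ times smaller.

\section{Trapped charge in a general transition}
\label{general}

Real pockets are not spherical. The walls push the HQs around and stir the
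plasma, and one might worry that this mixes away the excess. Moreover the relic
density depends on $\av{|Q|}$, which is not bounded from below by a variance
alone. We now deal with both issues.

\subsection{Assumptions}

We divide the evolution into three stages.

(i) From $T_0$ to $T_1=m/20$, corresponding to $0\le u\le u_1$, the HQs diffuse
as in section \ref{fluct}.

(ii) From $T_1$ until the pockets become isolated, the medium (the plasma, its
flow and the walls) may have any history that is statistically homogeneous and
independent of the HQ configuration at $T_1$. Given this history, all HQs and
anti-HQs move according to the same Markov law, which eventually brings them
into a pocket. Pointlike pair annihilation can continue.

(iii) Once a pocket is isolated, its contents may evolve in any way that
conserves HQ number and ends in hadrons.

Assumption (ii) expresses charge conjugation symmetry. The net charge density
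is odd under it, and so acts on the medium only at second order in its ratio to
$n$. This ratio is $4\times10^{-5}$ in the example (\ref{bench}). The mean
pressure of the HQs can be counted as part of the medium. We do neglect bound
states before the pockets are isolated, as in
refs.\ \cite{AAD,squeeze}.\footnote{This was checked there for the parameters
they display, but ref.\ \cite{AAD} notes that it fails at lower $T_c$ or larger
$m/T_c$. Our entry for $m/T_c=10^4$ in table \ref{tab} is therefore the least
secure one.}

Let $Q_j$ be the net HQ number of pocket $j$, and $z_j$ its centroid at the
moment of isolation. By (iii) it yields at least $|Q_j|/N$ HBs or
anti-HBs.\footnote{Strictly, $Q_j$ must be a multiple of $N$. Strings between
neighboring pockets enforce this by moving a few HQs, which is negligible when
$|Q_j|\sim10^8$.} The density of HBs plus anti-HBs that is produced thus obeys
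$n_B\ge\nu/N$, where $\nu$ is the mean of $\sum_j|Q_j|$ per unit volume.

\subsection{Averaging over the medium}

Consider a test HQ that is not allowed to annihilate. For a fixed history of
the medium, let $\pi_j(x,t)$ be the probability that it ends up in pocket $j$
if it is at $x$ at time $t$. The sum $\sum_iq_i\pi_j(x_i(t),t)$ over the actual
particles has no mean drift, by the Markov property, and is unchanged by pair
annihilation. Its final value is $Q_j$. Thus for a given history, and a given
configuration ${\cal C}=\{q_i,x_i\}$ at the time $t_1$ when $T=T_1$, the mean
of $Q_j$ is $\sum_iq_i\pi_j(x_i,t_1)$.

Next we average over histories. By homogeneity,
\be
 \Big\langle\sum_j\pi_j(x,t_1)\,\delta^3(z-z_j)\Big\rangle=p(z-x),
\ee
where $p$ is the probability density for the displacement of the test HQ from
its position at $t_1$ to the centroid of its pocket. Since $\pi_j\le1$, $p$ is
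bounded by the number density of pockets, and is therefore square integrable.
The medium is independent of ${\cal C}$, so at fixed ${\cal C}$
\be
 \Big\langle\sum_jQ_j\,\delta^3(z-z_j)\Big\rangle_{\!\cal C}
 =\sum_iq_i\,p(z-x_i)\equiv X(z).
\ee
We multiply this by ${\rm sign}\,X(z)$, which is fixed by ${\cal C}$, integrate
over a volume, and average over ${\cal C}$. Since
$Q_j\,{\rm sign}\,X(z_j)\le|Q_j|$, it follows that
\be
 \nu\ge\av{|X(0)|}.
\label{jensen}
\ee

\subsection{The bound}

The quantity $X(0)$ is $M(u_1)$ of eq.\ (\ref{Mdef}), for $U=u_1$ and
$f(x)=p(-x)$. We show in appendix \ref{appM} that for any initial state
\be
 \av{|M(u_1)|}\ge(1-\epsilon)\sqrt{2v/\pi},
\label{abs}
\ee
with $v$ as in eq.\ (\ref{var}). The correction $\epsilon$, defined in
eq.\ (\ref{eps}), measures the relative fluctuation of the total number of
particles in a diffusion volume, and is negligible in practice.

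It remains to bound $v$ without knowing $p$. The function $f_u(-x)$ is the
probability density for the displacement of the test HQ from time $u$ to the
centroid of its pocket. Its second moment is $L^2-6u$, where $L^2$ is the mean
square of the entire displacement starting from $T_0$. Now any probability
density $g$ in three dimensions with $\int x^2g\,d^3x=\sigma^2$ satisfies
\be
 \int d^3x\,|\nabla g|^2\ge\frac{35}{2\pi\,(3\sigma^2)^{5/2}},
\label{grad}
\ee
as we prove in appendix \ref{appG}. Applying this to each $f_u$, with
$\sigma^2\le L^2$, gives $v\ge35\,W/[\pi(3L^2)^{5/2}]$, where $W$ is the
integral (\ref{Wdef}) over stage (i). Combining this with
eqs.\ (\ref{jensen},\ref{abs}), we obtain our main result,
\be
 n_B\ge(1-\epsilon)\,\frac{c}{N}\sqrt{\frac{W}{L^5}},\qquad
 c=\frac{\sqrt{70}}{3^{5/4}\,\pi}\approx0.67 .
\label{main}
\ee

Given (i)--(iii), this inequality is exact. The shapes and sizes of the
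pockets, the wall velocity and any turbulence enter only through $L$. The rates
for annihilation and HB formation inside the pockets do not enter at all.
Little has been lost by leaving $p$ arbitrary: for a Gaussian displacement, as
in eq.\ (\ref{plateau}), $c$ would be replaced by $0.82$.

\section{Relic density of heavy hyperbaryons}
\label{relic}

\subsection{Limits on the masses}

Ordinary diffusion continues until $T_c$, so we can write
\be
 L^2=6\ell^2+d^2,
\ee
where $d$ is the rms displacement during the transition itself. We set
$\epsilon=0$ and neglect the binding energy, so that $m_B=Nm$. With
eqs.\ (\ref{ell},\ref{W}) and $s=2\pi^2g_*T_c^3/45$, the bound (\ref{main})
becomes
\begin{align}
 \frac{m_Bn_B}{s}\ge{}&\frac{45\,c}{2\pi^3g_*}\,
 \frac{\sqrt{2NI\delta_m\,mT_c}}{(6\delta_c)^{5/4}}
 \left(\frac{hT_c}{M_P}\right)^{3/4}\nonumber\\
 &\times\left(1+\frac{d^2}{6\ell^2}\right)^{-5/4}.
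\label{rho}
\end{align}
The observed value of the left-hand side is $0.44$\,eV. For $N=3$ we get
\begin{align}
 \frac{\Omega_B}{\Omega_{\rm DM}}\ge{}&0.085
 \left(\frac{m}{100\,{\rm TeV}}\right)^{1/2}
 \left(\frac{T_c}{\rm TeV}\right)^{5/4}\nonumber\\
 &\times\left(\frac{\delta_m}{9}\right)^{1/2}
 \left[\frac{\delta_c}{4}\left(1+\frac{d^2}{6\ell^2}\right)\right]^{-5/4}.
\label{Omega}
\end{align}

To estimate $d$, note that the pockets fill half of space when they form. One
of radius $R$ then collects the HQs from a ball of radius $2^{1/3}R$, whose
points lie at an rms distance $0.98\,R$ from the center. We therefore take
$d=R$. With $\delta_c=4$, eq.\ (\ref{R}) gives
\be
 \frac{d^2}{6\ell^2}=\max\left[0.31\Big(\frac{\rm TeV}{T_c}\Big)^{0.8},\
 0.095\Big(\frac{\rm TeV}{T_c}\Big)^{1/3}\right],
\ee
so that the transition displaces the HQs less than diffusion already has.

Requiring $\Omega_B\le\Omega_{\rm DM}$ leads to the limits in table \ref{tab}.
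We also list those from the Poisson floor, $Nn_B/s=\sqrt{2Y/\pi sV}$, evaluated
with eqs.\ (\ref{R},\ref{Y}). The latter fall within the window of
$1$--$100$\,PeV found in refs.\ \cite{AAD,squeeze}. At those masses, where the
Poisson floor would give the observed density, eq.\ (\ref{Omega}) shows that it
is exceeded by factors of at least $40$, $13$ and $5$ for the three rows. Since
the bound increases with $m$ and with $T_c$, the first row also implies
\be
 T_c\lesssim4.4\,{\rm TeV}\quad\hbox{for all }m\ge100\,T_c
\label{Tc}
\ee
for which our assumptions hold.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|}\hline
$m/T_c$ & $T_c$ (TeV) & $m_B$ (PeV) & $m_B^{\rm Poisson}$ (PeV) & ratio\\
\hline
$10^2$ & 4.4 & 1.3 & 10 & 250\\
$10^3$ & 1.9 & 5.8 & 23 & 54\\
$10^4$ & 0.93 & 28 & 63 & 10\\
\hline
\end{tabular}
\caption{Upper limits on $T_c$ and $m_B$ from eq.\ (\ref{Omega}) for $N=3$ and
$d=R$, and the limit on $m_B$ from the Poisson floor. The last column is the
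ratio of eq.\ (\ref{Omega}) to the Poisson floor, evaluated at the new limit.}
\label{tab}
\end{table}

The HBs formed from the symmetric part of a pocket can only add to the
abundance. For the fastest walls, ref.\ \cite{GKL} estimates that they reduce
the dark matter mass to about $1$\,PeV, while for much slower walls the floor
takes over. Our limits are compatible with the first estimate and replace the
second.

\subsection{Annihilation after confinement}

Eq.\ (\ref{main}) counts the HBs that leave the pockets. To estimate how many
annihilate afterwards, we suppose that they mix at once, although initially
they are segregated by sign. For constant $\av{\sigma v}$ the Boltzmann
equation then increases $s/n_B$ by $s\av{\sigma v}/2H$, evaluated at $T_c$. The
universe is still overclosed if the right-hand side of eq.\ (\ref{Omega})
exceeds $1/(1-\xi)$, where
\be
 \xi\approx7\times10^9\,{\rm GeV}^2\;\av{\sigma v}\,\frac{T_c}{m_B}.
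\ee
We use the geometric cross section $\pi/\mu_*^2$ of ref.\ \cite{CHM}, where the
inverse Bohr radius for $N=3$ is $\mu_*\ge\frac56\alpha m\sim0.1\,m$. This gives
$\xi\approx0.04$ in the first row of table \ref{tab}, and $\xi<10^{-3}$ in the
others. The limits are thus hardly affected.

\subsection{Uncertainties}

At fixed $m/T_c$ and small $d$, the bound scales as $m^{7/4}$. An error by a
factor $F$ in its coefficient therefore changes the mass limits only by
$F^{4/7}$. A factor of two in $\delta_m$ moves them by about $20\%$. Dilution
of the HBs by a factor $F$, for example from late glueball decays, would weaken
them by $F^{4/7}$.

The least certain input is $d$. Setting $d=0$ changes the limit (\ref{Tc}) to
$4.1$\,TeV. If the pockets are ten times larger than eq.\ (\ref{R}), the upper
end of the range considered in ref.\ \cite{AAD}, it becomes $13$\,TeV. The
Poisson floor would allow $140$\,TeV in that case.

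We have also left out the epoch $T>m/3$, where the HQs are not a dilute gas.
The fluctuation-dissipation relation suggests including it by replacing $n$
with the HQ number susceptibility,
$(2N/\pi^2)T_c^3x^2\sum_{j\ge1}(-1)^{j+1}K_2(jx)$. If $\delta$ stays about the
same, $I$ becomes $9\pi\zeta(3)/8=4.25$. This would raise the floor by a
further factor of $2.4$ and lower the mass limits by a factor of $1.6$. Since
it is only an estimate, we have not used it in table \ref{tab}.

\section{Conclusions}
\label{concl}

The number of heavy HBs that survive a first-order confinement transition is
bounded from below by fluctuations that date from before HQ freezeout. Under
assumptions (i)--(iii) the bound is eq.\ (\ref{main}). It requires only the
equilibrium HQ density, the diffusion coefficient and the mean square
displacement of a single HQ.

For SU(3) it exceeds the Poisson floor by one to two orders of magnitude in the
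region relevant for dark matter. Unless the HBs are later diluted, the
parameters at which that floor gave the observed density overproduce dark
matter, and the confinement temperature is limited to a few TeV. The numerical
limits depend on $D$ and $d$ in the way shown by eq.\ (\ref{Omega}), and a
simulation of the transition would need to supply only $d$ in order to sharpen
them.

The bound also applies at larger $N$, where HB formation from a symmetric
population is strongly suppressed \cite{DL2,DL3}. At fixed 't~Hooft coupling
and small $d$, eq.\ (\ref{rho}) scales as $N^{1/2}g_*^{-5/8}$. If the HQs are
heavy and the transition is first order, the relic density can therefore fall
no faster than this power law.

\appendix
\section{Mean absolute charge}
\label{appM}

Here we derive eq.\ (\ref{abs}). By eq.\ (\ref{dM}), $M$ is a continuous
martingale whose quadratic variation at $u_1$ is
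\be
 A=2\int_0^{u_1}du\sum_i|\nabla f_u(x_i)|^2,\qquad\av A=v .
\ee
The Dambis--Dubins--Schwarz theorem \cite{RY} states that a continuous
martingale is a Brownian motion run on the clock of its quadratic variation.
Thus $M(u_1)=M(0)+\beta(A)$, where $\beta$ is a standard one-dimensional
Brownian motion independent of $M(0)$, and $A$ is a stopping time. Let
$A'=\min(A,v)$. Then
\begin{align}
 \av{|M(u_1)|}&\ge\av{|M(0)+\beta(A')|}\nonumber\\
 &\ge\av{|M(0)+\beta(v)|}-\av{|\beta(v)-\beta(A')|}\nonumber\\
 &\ge\sqrt{2v/\pi}-\av{v-A'}^{1/2}.
\end{align}
The first step is optional stopping, which applies because $\av A$ is finite.
The second is the triangle inequality. In the third we used the Cauchy--Schwarz
inequality, and the fact that shifting a centered Gaussian can only increase
its mean absolute value. Finally
$\av{v-A'}=\frac12\av{|A-v|}\le\frac12({\rm Var}\,A)^{1/2}$, which gives
eq.\ (\ref{abs}) with
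\be
 \epsilon=\frac{\sqrt\pi}{2}\left(\frac{{\rm Var}\,A}{v^2}\right)^{1/4}.
\label{eps}
\ee

The variable $A$ is a count, with positive weights, of the particles in a
region of size $\sim L$ while they are in equilibrium. In the example of
section \ref{sphere} there are about $10^{22}$ of them, so the relative
statistical fluctuation of $A$ is of order $10^{-11}$. Even a relative
fluctuation of $10^{-4}$ would give $\epsilon<0.01$.

\section{Gradient inequality}
\label{appG}

Eq.\ (\ref{grad}) is a three-dimensional version of an extremal property of the
biweight kernel known in statistics \cite{Terrell}. Let $r=|x|$ and
$r_0^2=3\sigma^2$, and define
\be
 g_0=C\left(1-\frac{r^2}{r_0^2}\right)^2,\qquad C=\frac{105}{32\pi r_0^3}
\ee
for $r<r_0$, with $g_0=0$ outside. This is a probability density with second
moment $\sigma^2$ and a continuous gradient. It satisfies
\be
 -\nabla^2g_0\ge\frac{C}{r_0^2}\left(12-20\,\frac{r^2}{r_0^2}\right),
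\ee
with equality for $r<r_0$. For $r>r_0$ the left side vanishes and the right
side is negative. Multiplying by $g\ge0$ and integrating by parts,
\be
 \int\nabla g\cdot\nabla g_0\ge\frac{C}{r_0^2}\left(12-\frac{20}{3}\right)
 =\frac{35}{2\pi r_0^5},
\ee
with equality for $g=g_0$. Eq.\ (\ref{grad}) now follows from
$\int|\nabla g|^2\ge2\int\nabla g\cdot\nabla g_0-\int|\nabla g_0|^2$.

\section{Charge in a ball}
\label{appS}

For the indicator function $f$ of a ball, $\nabla f$ is a delta function on the
surface, directed along the normal $\hat n$. With $b=R^2/4\tau$, the function
$G(\tau)=\int d^3x\,|\nabla e^{\tau\nabla^2}f|^2$ is therefore
\begin{align}
 G&=\oint\!\!\oint dS\,dS'\;\hat n\cdot\hat n'\;
 \frac{e^{-|x-x'|^2/8\tau}}{(8\pi\tau)^{3/2}}\nonumber\\
 &=\frac{8\pi^2R^4}{(8\pi\tau)^{3/2}}\int_{-1}^1dy\;y\,e^{-b(1-y)}\nonumber\\
 &=\sqrt{32\pi\tau}\left[b-1+(b+1)e^{-2b}\right].
\end{align}
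Its Fourier representation shows that $G$ decreases with $\tau$. Hence
eq.\ (\ref{var}) gives $v\ge2W\,G(\ell^2)$, which is eq.\ (\ref{Qball}). For
small $b$ the bracket tends to $2b^3/3$, leading to eq.\ (\ref{plateau}).

\section{Diffusion coefficient}
\label{appD}

For a heavy HQ, $D=2T^2/\kappa$, where $\kappa$ is the momentum diffusion
coefficient. In the pure SU(3) plasma at next-to-leading order
\cite{CM,Brambilla},
\be
 \frac{\kappa}{T^3}=\frac{2g^4}{9\pi}
 \left[\ln\frac2g-0.647+2.330\,g\right].
\label{kappa}
\ee
We use the two-loop coupling at the scale $6.74\,T$ adopted in
ref.\ \cite{Brambilla}, with $T_c=1.24\,\Lambda_{\overline{\rm MS}}$
\cite{FrancisTc}. This gives $\delta=1.5,\,2.7,\,6.7,\,9.7,\,20,\,33$ at
$T/T_c=1,\,2,\,10,\,25,\,250,\,2500$. These values are described to within
$4\%$ by
\be
 \delta\approx1.5+1.6\,y+0.3\,y^2,\qquad y=\ln(T/T_c).
\ee
Extending the integral in eq.\ (\ref{ell}) to infinity gives $\delta_c=3.7$,
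which we round up to $4$. The weight $x^2K_2(x)$ on $x>3$ has mean $x=4.3$, and
evaluating $\delta$ there gives the values of $\delta_m$ used in the text.
Corrections of relative order $T/m$ to $\delta_m$ are not included.

Near $T_c$ the expansion (\ref{kappa}) is not controlled. Lattice calculations
find $\kappa=(1.8$--$3.4)\,T^3$ at $1.5\,T_c$ \cite{Francis}, corresponding to
$\delta=0.6$--$1.1$ instead of $2.2$. A smaller $\delta_c$ strengthens
eq.\ (\ref{Omega}), so our choice is conservative in this respect.

\begin{thebibliography}{99}
\bibitem{CHM} J.~M.~Cline, W.~Huang and G.~D.~Moore, ``Challenges for models
with composite states,'' arXiv:1607.07865.
\bibitem{Mitridate} A.~Mitridate, M.~Redi, J.~Smirnov and A.~Strumia, ``Dark
matter as a weakly coupled dark baryon,'' arXiv:1707.05380.
\bibitem{Witten} E.~Witten, Phys.\ Rev.\ D {\bf 30}, 272 (1984).
\bibitem{AAD} P.~Asadi, E.~D.~Kramer, E.~Kuflik, G.~W.~Ridgway, T.~R.~Slatyer
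and J.~Smirnov, ``Accidentally asymmetric dark matter,'' arXiv:2103.09822.
\bibitem{squeeze} P.~Asadi, E.~D.~Kramer, E.~Kuflik, G.~W.~Ridgway,
T.~R.~Slatyer and J.~Smirnov, ``Thermal squeezeout of dark matter,''
arXiv:2103.09827.
\bibitem{GKL} Y.~Gouttenoire, E.~Kuflik and D.~Liu, ``Heavy baryon dark matter
from SU($N$) confinement: bubble wall velocity and boundary effects,''
arXiv:2311.00029.
\bibitem{DL1} L.~Di Luzio, S.~Di Valeriano, M.~Nardecchia and E.~Nardi,
``Reconciling axion quality with post-inflation cosmology,'' arXiv:2609.16110.
\bibitem{DL2} L.~Di Luzio, S.~Di Valeriano and E.~Nardi, ``SU(${\cal N}$)
baryon formation in the early Universe and dark matter,'' arXiv:2610.02464.
\bibitem{OZ} A.~A.~Ovchinnikov and Ya.~B.~Zeldovich, Chem.\ Phys.\ {\bf 28},
215 (1978).
\bibitem{TW} D.~Toussaint and F.~Wilczek, J.\ Chem.\ Phys.\ {\bf 78}, 2642
(1983).
\bibitem{BL} M.~Bramson and J.~L.~Lebowitz, Phys.\ Rev.\ Lett.\ {\bf 61}, 2397
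(1988).
\bibitem{AHM} M.~Asakawa, U.~Heinz and B.~M\"uller, arXiv:hep-ph/0003169.
\bibitem{JK} S.~Jeon and V.~Koch, arXiv:hep-ph/0003168.
\bibitem{SS} E.~V.~Shuryak and M.~A.~Stephanov, arXiv:hep-ph/0010100.
\bibitem{DL3} L.~Di Luzio, S.~Di Valeriano and E.~Nardi, ``A Casimir bottleneck
in primordial large-$N$ baryon formation,'' arXiv:2609.16123.
\bibitem{RY} D.~Revuz and M.~Yor, {\it Continuous Martingales and Brownian
Motion}, 3rd ed.\ (Springer, 1999), ch.\ V, sect.\ 1.
\bibitem{Terrell} G.~R.~Terrell, J.\ Am.\ Stat.\ Assoc.\ {\bf 85}, 470 (1990).
\bibitem{CM} S.~Caron-Huot and G.~D.~Moore, arXiv:0708.4232.
\bibitem{Brambilla} N.~Brambilla, V.~Leino, P.~Petreczky and A.~Vairo,
arXiv:2007.10078.
\bibitem{FrancisTc} A.~Francis, O.~Kaczmarek, M.~Laine, T.~Neuhaus and H.~Ohno,
arXiv:1503.05652.
\bibitem{Francis} A.~Francis, O.~Kaczmarek, M.~Laine, T.~Neuhaus and H.~Ohno,
arXiv:1508.04543.
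\end{thebibliography}
\end{document}
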